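\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\Par}{\slashed{\partial}}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
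\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\epf}{\hfill$\square$\medskip}

\title{\sc Partial regularity and its failure at the free boundary for stationary Dirac-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove $\eps$-regularity at the free boundary for weakly Dirac-harmonic maps from spin manifolds of any dimension $m$. We then show that a stationary solution is smooth off a closed set of vanishing $\mathcal H^{m-2}$ measure if its spinor is small in a scale-invariant Morrey space, and in particular if the spinor lies in $L^{2m}$. For $m\geq4$ the smallness cannot be replaced by finiteness: we construct stationary solutions whose singular set has positive volume and contains the whole free boundary. Partial regularity in the natural energy class is therefore false for $m\geq 4$, both at the boundary and in the interior.
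\end{abstract}

\section{Introduction}

Dirac-harmonic maps were introduced by Chen-Jost-Li-Wang \cite{CJLW} as a version of the supersymmetric sigma model with commuting fields. Let $(M,g)$ be a compact spin manifold of dimension $m\geq2$ with spinor bundle $\Sigma M$, and let $N$ be a closed Riemannian manifold. For a map $\phi:M\to N$ and a section $\psi$ of $\Sigma M\otimes\phi^{-1}TN$, let $\Dir$ be the twisted Dirac operator. Dirac-harmonic maps are the critical points of
\begin{equation}\label{L}
L(\phi,\psi)=\int_M |d\phi|^2+\la\psi,\Dir\psi\ra .
\end{equation}
The natural class for this functional is $\D\phi\in L^2$, $\psi\in L^4$, $\D\psi\in L^{4/3}$.

When $\p M\neq\emptyset$, Chen-Jost-Wang-Zhu \cite{CJWZ} require $\phi(\p M)$ to lie on a closed submanifold $\cS\subset N$ and impose a matching chirality condition on $\psi$; see Section \ref{setup}. They proved boundary regularity on surfaces for totally geodesic $\cS$. Sharp-Zhu removed that restriction.

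\begin{thm}[\cite{SZ}, Theorem 1.7]\label{old}
If $m=2$, every weakly Dirac-harmonic map with free boundary on $\cS$ is smooth up to $\p M$.
\end{thm}

For $m\geq3$, weakly harmonic maps can be discontinuous everywhere \cite{Ri}, so one also asks for stationarity under variations of the domain. A stationary harmonic map is smooth off a closed $\mathcal H^{m-2}$-null set. This is due to Evans \cite{Ev} and Bethuel \cite{Be} in the interior and to Scheven \cite{Sc} at a free boundary, and by Jiang-Li-Yu \cite{JLY} the dimension $m-2$ cannot be lowered. In \cite[Remark 1.8]{SZ} it is anticipated that Theorem \ref{old} extends to a partial regularity theorem for stationary Dirac-harmonic maps with free boundary in every dimension.

The difficulty is that the spinor adds a term without sign to the monotonicity formula. In the interior, the best result known to us is that of Wang-Xu \cite[Theorem 1.8]{WX}, who obtain partial regularity under the extra assumption $\D\psi\in L^p$ for some $p>\frac{2m}3$. The same assumption is made in \cite{JWZ}. For Dirichlet boundary values, Jost-Zhu \cite{JZ} assume $\psi\in L^q$ with $q>2m$ together with a monotonicity inequality. We know of no result at a free boundary for $m\geq3$.

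In this paper we prove partial regularity at the free boundary under a weaker, scale-invariant assumption on $\psi$, and we show that for $m\geq4$ it is false without such an assumption. In all the statements $\p M$ may be empty. The Morrey spaces $M^{p,\beta}$ are recalled in Appendix \ref{appA}.

\begin{thm}\label{epsreg}
Let $m\geq2$. There is $\eps=\eps(M,N,\cS)>0$ with the following property. If $(\phi,\psi)$ is a weakly Dirac-harmonic map with free boundary on $\cS$, and $\|\D\phi\|_{M^{2,m-2}(U)}\leq\eps$ for some neighbourhood $U$ of a point $x_0\in M$, then $(\phi,\psi)$ is smooth near $x_0$, up to the boundary.
\end{thm}

\begin{rmk}
For $m=2$ the hypothesis holds at every point, so this contains Theorem \ref{old}. No smallness of $\psi$ is needed. In the interior, the possibility of dropping it was announced in \cite[Remark 1.15]{SZ}.
\end{rmk}

\begin{thm}\label{partial}
Let $m\geq3$ and $4<q\leq2m$. There is $\delta=\delta(M,N,\cS,q)>0$ with the following property. If $(\phi,\psi)$ is a stationary Dirac-harmonic map with free boundary on $\cS$ and
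\begin{equation}\label{small}
\limsup_{r\to0}\ \sup_{x\in M}\ r^{\frac q2-m}\int_{B_r(x)}|\psi|^q\leq\delta ,
\end{equation}
then $(\phi,\psi)$ is smooth up to the boundary outside a closed set of vanishing $\mathcal H^{m-2}$ measure.
\end{thm}

Taking $q=2m$ and using $W^{1,2m/3}\subset L^{2m}$, we reach the endpoint excluded in \cite{WX}.

\begin{cor}\label{cor}
The conclusion of Theorem \ref{partial} holds whenever $\psi\in L^{2m}$, and in particular whenever $\D\psi\in L^{2m/3}$.
\end{cor}

We now turn to the negative result. Write $\T=\R/2\pi\mathbb Z$.

\begin{thm}\label{example}
Let $m\geq4$, let $Q=\T^{m-1}$ or $Q=[0,\pi]\times\T^{m-2}$, and give $M=Q\times\T$ the flat metric and the trivial spin structure. Let $Z\subset Q$ be any non-empty, compact, nowhere dense set. Then there are a smooth closed Riemannian manifold $N$, a closed submanifold $\cS$ (if $\p M\neq\emptyset$), and a stationary Dirac-harmonic map $(\phi,\psi)$ from $M$ to $N$ with free boundary on $\cS$, such that
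\begin{itemize}
\item[(i)] $(\phi,\psi)$ is smooth off $Z\times\T$, and $\phi$ is essentially discontinuous at every point of $Z\times\T$;
\item[(ii)] $\D\phi\in M^{2,m-2}$, $\ \psi\in L^q\cap M^{q,m-\frac q2}$ for all $2<q<2(m-1)$, and $\D\psi\in L^p$ for all $p<\frac{2(m-1)}3$.
\end{itemize}
\end{thm}

\begin{rmk}
We may take $Z\supset\p Q$ with $Q\setminus Z$ of arbitrarily small measure. The singular set then contains the entire free boundary and fills almost all of the volume of $M$. Thus the extension anticipated in \cite{SZ} fails for $m\geq4$ in the natural class, and the extra hypothesis in \cite{WX} cannot be removed. Theorem \ref{partial} is sharp in the Morrey scale: for $4<q<2(m-1)$ it becomes false if the left side of \eqref{small} is only assumed to be finite.
\end{rmk}

\begin{rmk}
In the Lebesgue scale a gap remains. The condition $\psi\in L^q$ is sufficient for $q\geq2m$ and, when $m\geq 4$, insufficient for $q<2(m-1)$. We do not decide the range $2(m-1)\leq q<2m$. In particular we do not decide whether partial regularity holds for $m=3$ with no extra assumption. The target in Theorem \ref{example} depends on $Z$ and is not analytic.
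\end{rmk}

The examples are assembled from smooth solutions concentrated along a line, which we call strings. A string of width $1/k$ has energy of order $k^{3-m}$ per unit length, although $\phi$ oscillates by a fixed amount across it. Monotonicity forbids this for harmonic maps; here it is the stress of the spinor that keeps the string from collapsing. We choose the spinor first and read off the connection afterwards, in the spirit of Loss-Yau \cite{LY}. Absorbing rapidly vanishing errors into a smooth metric is a device used by Simon \cite{Si} for minimal hypersurfaces. Jiang-Li-Yu \cite{JLY} do this for harmonic maps by adjoining the identity as a component of the map and adding a term that vanishes on the graph, and our cut-off step works in the same way.

\paragraph{Layout of the paper}
Section \ref{pde} contains two linear decay estimates. In Section \ref{setup} we formulate the free boundary problem in all dimensions and put it in local form. Theorems \ref{epsreg} and \ref{partial} are proved in Section \ref{reg}. Theorem \ref{example} is proved in Section \ref{sing}, which uses only the definitions of Section \ref{defs}. The appendices list the known results that we use.

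\section{Auxiliary PDE results}\label{pde}

Here $\Par=\gamma_\alpha\p_\alpha$ is the Euclidean Dirac operator, acting on finite tuples of spinors. The point of our first estimate is that the potential has to be small only at scales above $\lambda$. This will let us control the spinor before any monotonicity formula is available.

\begin{prop}\label{spin}
Let $\chi\in W^{1,4/3}\cap L^4(B_1)$, $0\leq\Gamma\in L^2(B_1)$ and matrix fields $b^\alpha$ satisfy
\begin{equation}\label{dirac}
|\Par\chi-b^\alpha\p_\alpha\chi|\leq\Gamma|\chi|,\qquad |b|\leq\eps,\qquad|\D b|\leq\Gamma ,
\end{equation}
where $\eps$ is sufficiently small. Then
\begin{equation}\label{CZ}
\|\D\chi\|_{L^{4/3}(B_{1/2})}\leq C(1+\|\Gamma\|_{L^2(B_1)})\|\chi\|_{L^4(B_1)} .
\end{equation}
Suppose in addition that, for some $\lambda\in[0,1]$, we have $\int_{B_t(y)\cap B_1}\Gamma^2\leq\eps^2t^{m-2}$ for all $y$ and all positive $t\geq\lambda$. Then for $\theta\leq\frac12$, $q>4$ and $\kappa=\frac{q-4}{3q-4}$,
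\begin{equation}\label{spindecay}
\|\chi\|_{L^4(B_\theta)}\leq C(\theta^{m/4}+\eps)\|\chi\|_{L^4(B_1)}+C\lambda^\kappa\|\chi\|_{L^q(B_1)} ,
\end{equation}
where the last term is absent if $\lambda=0$.
\end{prop}

The second estimate is a variant of the theorem of Rivi\`ere-Struwe \cite{RS} and of its form in \cite[Section 2]{SZ}. We need the matrix $A$ to be possibly singular and $f$ to be merely integrable, so we include the proof.

\begin{prop}\label{holder}
Let $u\in W^{1,2}(B_1,\R^K)$ and $A\in W^{1,2}(B_1,gl(K))$. Put $\omega=A\D u$, and assume $|A|\leq\Lambda$ and $|\D u|\leq\Lambda|\omega|$. Let $(a^{\alpha\beta})$ be symmetric, let $\Omega\in L^2(B_1,so(K)\otimes\R^m)$, and suppose that
\begin{equation}\label{system}
\int a^{\alpha\beta}\omega_\alpha\cdot\p_\beta\zeta=\int(\Omega^\alpha\omega_\alpha+f)\cdot\zeta+H\cdot\D\zeta
\end{equation}
for all compactly supported $\zeta\in W^{1,2}\cap L^\infty$. There are $\eps_0>0$ and $C$, depending on $m,K,\Lambda$, such that the following holds for $\eps\leq\eps_0$. If $|a-\Id|+|\D a|\leq\eps$, if $\D u$, $\D A$ and $\Omega$ have $M^{2,m-2}(B_1)$ norm at most $\eps$, and if
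\[
r^{2-m}\int_{B_r(y)}|f|+\Big(r^{2-m}\int_{B_r(y)}|H|^2\Big)^{1/2}\leq\eps r^{3/4}\quad\text{for all }B_r(y)\subset B_1,
\]
then $[u]_{C^{0,3/4}(B_{1/2})}\leq C\eps$.
\end{prop}

\subsection{Proof of Propositions \ref{spin} and \ref{holder}}

\pf{Proposition \ref{spin}}
For \eqref{CZ}, apply the Calder\'on-Zygmund inequality $\|\D\xi\|_{4/3}\leq C\|\Par\xi\|_{4/3}$ to a cut-off of $\chi$ and absorb the term containing $b$.

For \eqref{spindecay}, write $\Par\chi=\p_\alpha(b^\alpha\chi)+F$ in $B_1$, where $|F|\leq C\Gamma|\chi|$. Extend $\chi$, $F$ and $\Gamma$ by zero. Let $\Phi$ be the fundamental solution of $\Par$, so that $|\Phi|\leq C|x|^{1-m}$, and set
\[
v_1=\p_\alpha\Phi*(b^\alpha\chi),\qquad v_2=(\Phi1_{\{|x|>\lambda\}})*F,\qquad v_3=(\Phi1_{\{|x|\leq\lambda\}})*F .
\]
Then $\|v_1\|_4\leq C\eps\|\chi\|_4$ and $\|v_3\|_{4/3}\leq C\lambda\|F\|_{4/3}\leq C\lambda\|\chi\|_4$.

To estimate $v_2$, let $\rho_\lambda=|B_\lambda|^{-1}1_{B_\lambda}$ (the Dirac mass if $\lambda=0$), and put $\Gamma_\lambda=(\rho_\lambda*\Gamma^2)^{1/2}$ and $\chi_\lambda=(\rho_\lambda*|\chi|^2)^{1/2}$. Since $|x|^{1-m}1_{\{|x|>\lambda\}}\leq C|x|^{1-m}*\rho_\lambda$, the Cauchy-Schwarz inequality gives $|v_2|\leq CI_1(\Gamma_\lambda\chi_\lambda)$. Now $\|\Gamma_\lambda\|_{M^{2,m-2}}\leq C\eps$: on balls of radius at least $\lambda$ this is the hypothesis, and on smaller balls it follows from $\Gamma_\lambda\leq C\eps/\lambda$. Also $\|\chi_\lambda\|_4\leq\|\chi\|_4$. Hence Theorem \ref{olsen} gives $\|v_2\|_4\leq C\eps\|\chi\|_4$.

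The remainder $h=\chi-v_1-v_2-v_3$ is harmonic in $B_1$, and $\|h\|_{L^1(B_1)}\leq C\|\chi\|_4$. Thus $\|h\|_{L^4(B_\theta)}\leq C\theta^{m/4}\|\chi\|_4$. Finally let $\chi'=\chi1_{\{|\chi|\leq2|v_3|\}}$, so that
\[
|\chi|\leq2|h+v_1+v_2|+|\chi'| .
\]
We have $\|\chi'\|_{4/3}\leq C\lambda\|\chi\|_q$ and $\|\chi'\|_q\leq\|\chi\|_q$. Interpolation gives $\|\chi'\|_4\leq C\lambda^\kappa\|\chi\|_q$, and \eqref{spindecay} follows.\epf

\pf{Proposition \ref{holder}}
Put $e(y,r)=r^{1-m}\int_{B_r(y)}|\D u|$, and let $e^*(y,r)$ be the supremum of $e(z,t)$ over $B_t(z)\subset B_r(y)$. Then $e^*\leq C\eps$ and $[u]_{BMO(B_r(y))}\leq Ce^*(y,r)$. We claim that for small $\theta$
\begin{equation}\label{onestep}
e(y,\theta r)\leq C(\theta+\eps\theta^{1-m})e^*(y,r)+C\theta^{1-m}\eps r^{3/4}.
\end{equation}
The term $(a-a(y))\omega$ can be included in $H$. After a linear change of variables, which distorts balls by a bounded factor, and a rescaling, we may therefore assume that $a=\Id$, that the ball is $B_1$, and that $\|f\|_1+\|H\|_2\leq C\eps r^{3/4}$.

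Let $P$ and $\Omega_P$ be given by Theorem \ref{gauge}, and set $\xi=P^{-1}\omega=P^{-1}A\D u$. For $\zeta\in C_c^\infty(B_{1/2})$, testing \eqref{system} with $P\zeta$ gives
\[
\int\xi\cdot\D\zeta=\int(\Omega_P\cdot P^{-1}A\D u)\cdot\zeta+P^{-1}f\cdot\zeta+H\cdot\D(P\zeta).
\]
Moreover $d\xi=d(P^{-1}A)\wedge du$. Theorem \ref{divcurl} applies to both expressions that contain $\D u$. Since $\|\zeta\|_\infty+\|\D\zeta\|_2\leq C\|\D\zeta\|_{2m}$, we obtain
\[
|\la\dv\xi,\zeta\ra|+|\la d\xi,\zeta\ra|\leq C\mu\|\D\zeta\|_{2m},\qquad \mu:=\eps e^*(y,r)+\eps r^{3/4}.
\]
So in $B_{1/2}$ the distributions $\dv\xi$ and $d\xi$ are divergences of fields of norm at most $C\mu$ in $L^{2m/(2m-1)}$. By the Calder\'on-Zygmund inequality, $\xi$ differs there from a harmonic form by at most $C\mu$ in $L^1$. Hence $\int_{B_\theta}|\xi|\leq C\theta^m\int_{B_1}|\xi|+C\mu$. As $|\xi|$ is comparable to $|\D u|$, this proves \eqref{onestep}.

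Given $B_t(z)\subset B_{\theta r/2}(y)$, apply \eqref{onestep} on $B_{t/\theta}(z)\subset B_r(y)$. Choosing first $\theta$ and then $\eps_0$ small, we find
\[
e^*(y,\theta r/2)\leq\tfrac12(\theta/2)^{3/4}e^*(y,r)+C\eps r^{3/4}.
\]
Iteration gives $e^*(y,r)\leq C\eps r^{3/4}$ for $y\in B_{3/4}$ and $r\leq\frac14$. Morrey's growth lemma finishes the proof.\epf

\section{The free boundary value problem in higher dimensions}\label{setup}

\subsection{Weak and stationary solutions}\label{defs}

All inner products are real; for spinors we take the real part of the Hermitian product. If $\p M\neq\emptyset$ we need a chirality operator $G$, that is, a parallel self-adjoint involution anticommuting with Clifford multiplication. For even $m$ it is given by the volume element. For odd $m$ and $\p M\neq\emptyset$ we let $\Sigma M$ stand for the sum of two copies of the spinor bundle with opposite Clifford multiplications, and $G$ exchanges them. Let $\vec n$ be the outward normal, and fix a sign in $\cI=\pm\vec n\cdot G$. This self-adjoint involution commutes with multiplication by vectors tangent to $\p M$ and anticommutes with multiplication by $\vec n$.

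Embed $N$ isometrically in $\R^K$, and let $\Pi(y)$ be the orthogonal projection onto $T_yN$. For $y\in\cS$, let $R(y)\in O(K)$ be $-1$ on the normal space of $\cS$ in $N$ and $+1$ on its orthogonal complement. A pair $(\phi,\psi)$ is admissible if $\phi\in W^{1,2}(M,N)$, $\psi\in L^4\cap W^{1,4/3}(\Sigma M\otimes\R^K)$, $\Pi(\phi)\psi=\psi$, and
\begin{equation}\label{bc}
\phi\in\cS,\qquad(\cI\otimes R(\phi))\psi=\psi\qquad\text{a.e. on }\p M .
\end{equation}
A variation field is a section $V\in W^{1,2}\cap L^\infty$ of $\phi^{-1}TN$ that is tangent to $\cS$ on $\p M$. The Euler-Lagrange equations of \eqref{L} are $\Dir\psi=0$ and
\begin{equation}\label{EL}
\int_M\la d\phi,\D V\ra+\frac12\la\psi,e_\alpha\cdot R^N(V,d\phi(e_\alpha))\psi\ra=\int_{\p M}\la\mathcal P(\phi,\psi),V\ra
\end{equation}
for all variation fields $V$. Here $R^N$ is the curvature of $N$, and $\mathcal P$ is the contraction of $\la\vec n\cdot\psi^\perp,\psi^\top\ra$ with the shape operator of $\cS$. These equations are derived in \cite{CJWZ} and \cite[Section 3.2]{SZ} by a computation that does not depend on $m$. We use only two facts about $\mathcal P$: it is quadratic in $\psi$ with coefficients smooth in $(x,\phi)$, and it vanishes where the second fundamental form of $\cS$ does. The boundary integral makes sense because $\psi\otimes\psi\in W^{1,1}$.

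\begin{defi}
An admissible pair satisfying $\Dir\psi=0$ and \eqref{EL} is a \emph{weakly Dirac-harmonic map with free boundary on $\cS$}. Its stress tensor is
\[
T_{\alpha\beta}=2\la\phi_\alpha,\phi_\beta\ra-|d\phi|^2\delta_{\alpha\beta}+\tfrac12(S_{\alpha\beta}+S_{\beta\alpha}),\qquad S_{\alpha\beta}=\la\psi,e_\alpha\cdot\D_\beta\psi\ra .
\]
The pair is \emph{stationary} if $\int_M\la T,\D X\ra=0$ for every smooth vector field $X$ tangent to $\p M$.
\end{defi}

In \cite{WX} the tensor $S$ is not symmetrised. This makes no difference here: Theorem \ref{partial} uses only the size of $S$, and in Theorem \ref{example} the tensor $S$ is symmetric.

\subsection{The equations in a chart}

Near a point of $\p M$ we use Fermi coordinates, in which $g_{mm}=1$, $g_{am}=0$ for $a<m$, and $g(0)=\Id$. We trivialise $\Sigma M$ by an orthonormal frame with $e_m=\p_m$, so that Clifford multiplication and $\cI$ are given by constant matrices. The problem is invariant under the rescaling $(\phi(r_0x),r_0^{1/2}\psi(r_0x))$. We may therefore work on $B_1^+=B_1\cap\{x^m\geq0\}$, with flat boundary $I$, and with metric and frame that are $\ell$-close to the Euclidean ones in $C^2$, for $\ell$ as small as we please. We call this a \emph{chart of size $\ell$}.

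Let $\rho$ be the reflection in $I$. The coefficients $g$ and $a^{\alpha\beta}=\sqrt{\det g}\,g^{\alpha\beta}$ are extended evenly to $B_1$, where they are Lipschitz. So are $|\D\phi|$, $|\psi|$ and $|\D\psi|$, the derivatives now being those of the components in the chart. At interior points we use full balls and omit all reflections. Set
\[
\Theta(y,r)=r^{2-m}\!\int_{B_r(y)}\!|\D\phi|^2,\qquad\Psi(y,r)=\Big(r^{2-m}\!\int_{B_r(y)}\!|\psi|^4\Big)^{1/4},
\]
\[
\fs=|\psi||\D\psi|+|\psi|^2(1+|\D\phi|).
\]

\begin{lemma}\label{spinlemma}
In a chart of small size $\ell$ there is $\chi\in W^{1,4/3}\cap L^4(B_1)$ that satisfies \eqref{dirac} with $|b|\leq C\ell$ and $\Gamma=C(|\D\phi|+\ell)$, and for which $C^{-1}|\psi|\leq|\chi|\leq C|\psi|$ and $|\D\psi|\leq C|\D\chi|$. Consequently, for $B_r(y)\subset B_1$,
\begin{equation}\label{sbound}
r^{2-m}\int_{B_{r/2}(y)}\fs\leq C(1+\Theta(y,r)^{1/2})\Psi(y,r)^2 .
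\end{equation}
If moreover $B_{3r}(y)\subset B_1$, $\ell\leq\eps$ with $\eps$ small, and $\Theta(z,t)\leq\eps^2$ for all $z\in B_{2r}(y)$ and $\lambda r\leq t\leq r$, then
\begin{equation}\label{Psidecay}
\Psi(y,\theta r)\leq C(\theta^{1/2}+\eps\theta^{-m/4})\Psi(y,r)+C\theta^{-m/4}\lambda^\kappa\|\psi\|_{M^{q,m-q/2}(B_1)},
\end{equation}
the last term being absent if $\lambda=0$.
\end{lemma}

\pf{Lemma \ref{spinlemma}}
Differentiating $\Pi(\phi)\psi=\psi$ and using $\Dir\psi=0$ gives $|\Par_g\psi|\leq C|\D\phi||\psi|$. Extend $R$ in any way to a smooth matrix function on $N$, and put
\[
\chi_\pm=(1\pm R(\phi))\psi .
\]
Then $2\psi=\chi_++\chi_-$ and $|\Par_g\chi_\pm|\leq C|\D\phi||\psi|$. By \eqref{bc} we have $\cI\chi_\pm=\pm\chi_\pm$ on $I$. Hence the rule $\chi_\pm(\rho x)=\pm\cI\chi_\pm(x)$ extends $\chi_\pm$ to $B_1$ in $W^{1,4/3}$.

Up to terms of order zero and size $O(\ell)$, we have $\Par_g=\gamma_m\p_m+\sum_{a,c<m}e_a^c\gamma_a\p_c$. Since $\cI$ anticommutes with $\gamma_m$ and commutes with the other $\gamma_a$, the extension $\chi=(\chi_+,\chi_-)$ satisfies \eqref{dirac}, with $e_a^c$ extended evenly. The two estimates now follow from Proposition \ref{spin} applied to $r^{1/2}\chi(y+rx)$, and H\"older's inequality.\epf

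The extension of $R$ used here need not be an involution. Thus we have not assumed that $\phi$ is close to $\cS$, which will be important in Section \ref{partialsec}.

\begin{lemma}\label{maplemma}
For variation fields $V$ with compact support in the chart (including $I$),
\begin{equation}\label{ELV}
\int_{B_1^+}a^{\alpha\beta}\p_\alpha\phi\cdot\p_\beta V=\int_{B_1^+}f\cdot V+H\cdot\D V,\qquad|f|\leq C\fs,\quad|H|\leq C|\psi|^2 .
\end{equation}
Moreover \eqref{system} holds on $B_1^+$ for all compactly supported $\zeta\in W^{1,2}\cap L^\infty$ with $R(\phi)\zeta=\zeta$ on $I$. Here $\omega=\D\phi$, $\Omega$ is antisymmetric with $|\Omega|\leq C|\D\phi|$, and $f$, $H$ obey the same bounds as in \eqref{ELV}.
\end{lemma}

\pf{Lemma \ref{maplemma}}
Extend the coefficients of $\mathcal P$ smoothly to $B_1^+\times N$, and write the boundary integral in \eqref{EL} as the integral over $B_1^+$ of an $x^m$-derivative. This gives \eqref{ELV}. Next take $V=\Pi(\phi)\zeta$, which is a variation field. Since $\Pi(\p_\beta\Pi)\Pi=0$, we have $(\p_\beta\Pi)\p_\alpha\phi=[\p_\beta\Pi,\Pi]\p_\alpha\phi$. This gives \eqref{system} with $\Omega^\alpha=a^{\alpha\beta}[\Pi,\p_\beta\Pi]$.\epf

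\section{Regularity and partial regularity}\label{reg}

\subsection{The proof of Theorem \ref{epsreg}}

We treat a boundary point; the interior case is contained in the argument. Fix $\eta=\frac1{4m}$, and take a chart of size $\ell\leq\eps$ in which $\Theta\leq C\eps^2$ on all balls.

\medskip\noindent\emph{Step 1: decay of the spinor.}
Use \eqref{Psidecay} with $\lambda=0$. Choosing first $\theta$ and then $\eps$ small, we obtain $\Psi(y,\theta r)\leq\theta^{(1-\eta)/2}\Psi(y,r)$. Hence $\Psi(y,r)^2\leq Cr^{1-\eta}\|\psi\|_{L^4}^2$ for $y\in B_{1/2}$ and $r\leq\frac18$. After passing to a smaller chart and using \eqref{sbound}, we may assume that
\begin{equation}\label{sources}
\Psi(y,r)^2+r^{2-m}\int_{B_r(y)}\fs\leq\eps r^{1-\eta}\qquad\text{for all }B_r(y)\subset B_1 .
\end{equation}
So the terms $f$ and $H$ of Lemma \ref{maplemma} satisfy the hypothesis of Proposition \ref{holder}, with $C\eps$ in place of $\eps$.

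\medskip\noindent\emph{Step 2: the map stays close to $\cS$.}
We argue as in \cite{Sc}. Let $y\in B_{1/4}^+$ with $t=y^m>0$. Proposition \ref{holder}, applied on $B_t(y)$ with $A=\Id$, shows that $\phi$ oscillates by at most $C\eps$ on $B_{t/2}(y)$. The function $\dist(\phi,\cS)$ vanishes on $I$. By Poincar\'e's inequality, its mean over the half ball of radius $2t$ centred at the foot of $y$ is at most $C\eps$. Hence $\dist(\phi(y),\cS)\leq C\eps$.

\medskip\noindent\emph{Step 3: H\"older continuity.}
After rescaling, $\phi$ takes values in a tubular neighbourhood of $\cS$ in $N$. On that neighbourhood let $\sigma$ be the geodesic reflection in $\cS$, as in \cite{Sc,CJWZ}. Extend $R$ by composing with the nearest point projection to $\cS$. Then $R$ is a symmetric involution and $R\circ\sigma=R$. Put $\hat\phi=\phi\circ\rho$ and
\[
(u,A)=\begin{cases}(\phi,\ \Pi(\phi))&\text{on }B_1^+,\\ \big(\sigma(\hat\phi),\ R(u)D\sigma(u)\Pi(u)\big)&\text{on }B_1\setminus B_1^+.\end{cases}
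\]
At points of $\cS$ we have $\sigma=\mathrm{id}$ and $D\sigma=R$ on $TN$. So the traces on $I$ agree, $u$ and $A$ lie in $W^{1,2}(B_1)$, and $|\D A|\leq C|\D u|$. The form $\omega=A\D u$ equals $\D\phi$ on the upper half and $R(\hat\phi)\D\hat\phi$ on the lower half. In particular $|\omega|$ is comparable to $|\D u|$.

For a test function $\zeta$ on $B_1$, the function $\zeta+R(\phi)(\zeta\circ\rho)$ on $B_1^+$ is allowed in Lemma \ref{maplemma}. Insert it, and transfer the terms containing $\zeta\circ\rho$ to the lower half ball. We use
\[
(\p_\beta R)\p_\alpha\phi=\big((\p_\beta R)R\big)R\p_\alpha\phi,\qquad R\,\Omega^\alpha\p_\alpha\phi=(R\Omega^\alpha R)R\p_\alpha\phi ,
\]
and the fact that $(\p_\beta R)R$ and $R\Omega^\alpha R$ are antisymmetric. The result is \eqref{system} on $B_1$, with an antisymmetric potential bounded by $C|\D\phi|$, and with $|f|\leq C\fs$ and $|H|\leq C|\psi|^2$. By \eqref{sources} and Proposition \ref{holder}, $\phi$ is $C^{0,3/4}$ near the origin.

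\medskip\noindent\emph{Step 4: higher regularity.}
Near the origin $\phi$ now takes values in one Fermi chart of $N$. In this chart $\cS=\{u^j=0\text{ for }j>s\}$, and the metric $h$ is block diagonal along $\cS$. From now on $u$ denotes the coordinates of $\phi$, extended evenly for $j\leq s$ and oddly for $j>s$. In \eqref{ELV} take $V=h^{ij}(u)\zeta_j\p_i$, with $\zeta_j=0$ on $I$ for $j>s$. This shows that on a full ball
\begin{equation}\label{quad}
-\dv(a\D u)=f-\dv H,\qquad|f|\leq C(|\D u|^2+\fs),\quad|H|\leq C|\psi|^2 .
\end{equation}
Test with $\vartheta^2(u-u(y))$, where $\vartheta$ is a cut-off function for $B_r(y)\subset B_{2r}(y)$. On $B_{2r}(y)$ we have $|u-u(y)|\leq Cr^{3/4}$, so for small $r$ the quadratic term is absorbed. With \eqref{sources} we get $\int_{B_r(y)}|\D u|^2\leq Cr^{m-1/2}$. Together with \eqref{sources} and \eqref{CZ}, this gives
\[
\int_{B_r(y)}|f|\leq Cr^{m-1-\eta},\qquad\int_{B_r(y)}|\D\chi|+|\chi|\leq Cr^{m-1-\eta/2}.
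\]
By Lemma \ref{adams}, locally $f$ is the divergence of a field in $L^{4m}$, and $\chi\in L^{8m}$, so that $H\in L^{4m}$. The $W^{1,p}$ theory for \eqref{quad} yields $\D u\in L^{4m}$. Then \eqref{dirac} yields $\psi\in W^{1,2m}$.

The problem is now subcritical. In the Fermi chart, $\Delta_gu$ is a smooth expression in $u$, $\D u$ and $\psi$, at most quadratic in $\D u$. The boundary conditions are $u^j=0$ for $j>s$, and Neumann conditions quadratic in $\psi$ for $j\leq s$. The components of $\psi$ satisfy $\Par_g\psi^i=-\Gamma^i_{jl}(u)\D u^j\cdot\psi^l$, with $\cI\psi^i=\pm\psi^i$ on $I$. Theorem \ref{adn} first gives $u\in W^{2,2m}$. It then shows that $(u,\psi)\in W^{k+1,2m}\times W^{k,2m}$ implies $\psi\in W^{k+1,2m}$, and hence $u\in W^{k+2,2m}$. So $(\phi,\psi)$ is smooth near the origin.\epf

\subsection{The proof of Theorem \ref{partial}}\label{partialsec}

Under \eqref{small}, each dyadic scale contributes a small error to the monotonicity formula, but there is no a priori reason for these errors to be summable. We sum them only down to the first scale at which the energy is no longer small.

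\begin{prop}\label{stop}
Let $m\geq3$ and $4<q\leq2m$. For every sufficiently small $\eps>0$ there is $\delta>0$ with the following property. If $(\phi,\psi)$ is stationary and, in a chart of size $\ell\leq\delta^2$,
\[
\|\D\phi\|_{L^2(B_1)}+\|\psi\|_{M^{q,m-q/2}(B_1)}\leq\delta,
\]
then $\Theta(y,t)\leq\eps^2$ for all $y\in B_{1/8}$ and $t\leq\frac14$.
\end{prop}

\pf{Proposition \ref{stop}}
Fix $\theta$, and then take $\eps$ so small that the coefficient of $\Psi(y,r)$ in \eqref{Psidecay} is at most $\frac12$. Call a pair $(y,t)\in B_{1/2}\times(0,\frac14]$ \emph{bad} if $\Theta(y,t)>\eps^2$. A bad pair has $t\leq t_0:=(\delta/\eps)^{2/(m-2)}$.

Suppose that there is a bad pair with centre in $B_{1/8}$. Whenever possible, replace the current pair $(y,t)$ by a bad pair $(y',t')$ with $t'\geq2t$ and $|y'-y|\leq\sqrt{t'}$. This process stops, and it moves the centre by at most $4\sqrt{t_0}$ in total. For small $\delta$ we thus find a bad pair $(y,s)$ with $y\in B_{1/4}$ and $16s<\frac18$, such that
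\begin{equation}\label{top}
\Theta(z,t)\leq\eps^2\quad\text{whenever}\quad z\in B_{1/2},\quad2s\leq t\leq\tfrac14,\quad|z-y|\leq\sqrt t .
\end{equation}
For $2s\leq r\leq\frac18$, \eqref{top} allows us to use \eqref{Psidecay} with $\lambda=\max\{2s/r,4r\}$. This gives
\[
\Psi(y,\theta r)\leq\tfrac12\Psi(y,r)+C\delta\big((s/r)^\kappa+r^\kappa\big).
\]
Summing over the radii $r_j=\theta^j/8\geq2s$ gives $\sum_j\Psi(y,r_j)\leq C\delta$. Therefore
\begin{equation}\label{dini}
\int_{2s}^{1/8}\Psi(y,r)^2\,\frac{dr}r\leq C\delta^2 ,
\end{equation}
with $C$ independent of $s$.

We now use stationarity. For $X\in C_c^\infty(B_1,\R^m)$, the field $X+\rho_*X$ is tangent to $I$. Insert it in the stationarity identity, extend $\phi$ evenly, and freeze the metric at $y$. Writing $|\cdot|_y$ for the norms defined by $g(y)$, we obtain
\begin{multline*}
\Big|\int|\D\phi|_y^2\dv X-2g^{\alpha\gamma}(y)\,\p_\gamma\phi\cdot\p_\beta\phi\ \p_\alpha X^\beta\Big|\\
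\leq C\int\ell\big(|X|+|x-y||\D X|\big)|\D\phi|^2+\big(|X|+|\D X|\big)\fs .
\end{multline*}
Take $X=\vartheta(|x-y|_y/r)(x-y)$, where $\vartheta$ is non-increasing, equal to $1$ on $[0,\frac18]$ and equal to $0$ on $[\frac14,\infty)$. Put
\[
\tilde\Theta(r)=r^{2-m}\int\vartheta(|x-y|_y/r)\,|\D\phi|_y^2 .
\]
As for harmonic maps, $r^{2-m}$ times the integral on the left equals $-r\tilde\Theta'(r)$ plus a non-negative term involving the radial derivative of $\phi$. By \eqref{sbound} and \eqref{top},
\[
r\tilde\Theta'(r)\geq-C\ell r-C\Psi(y,r)^2\qquad\text{for }2s\leq r\leq\tfrac18 .
\]
Integrating and using \eqref{dini}, we arrive at
\[
\eps^2<\Theta(y,s)\leq C\tilde\Theta(16s)\leq C\tilde\Theta(\tfrac18)+C\delta^2\leq C\delta^2 .
\]
This is impossible when $\delta$ is small.\epf

\pf{Theorem \ref{partial}}
Let $x_0\in M$ be a point at which $r^{2-m}\int_{B_r(x_0)}|d\phi|^2\to0$. If the constant in \eqref{small} is small enough, the hypotheses of Proposition \ref{stop} hold in a sufficiently small chart about $x_0$. By Theorem \ref{epsreg}, $(\phi,\psi)$ is then smooth near $x_0$. The singular set is closed by definition, and we have just shown that it lies in the set where $|d\phi|^2$ has positive upper $(m-2)$-density. Since $|d\phi|^2\in L^1$, that set is $\mathcal H^{m-2}$-null by the usual covering argument.\epf

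\section{Stationary solutions with large singular sets}\label{sing}

Throughout this section $n=m-1\geq3$. We write $x=(x',z)$ with $z=x^m$, and $r=|x'|$. The indices $a,b$ run from $1$ to $n$, and a prime on a function of $r$ denotes its derivative.

\subsection{A reduced system}

Let $W$ be the real Euclidean space underlying the fibre of $\Sigma M$. The $\gamma_\alpha$ are skew endomorphisms of $W$ with $\gamma_\alpha\gamma_\beta+\gamma_\beta\gamma_\alpha=-2\delta_{\alpha\beta}$. Put $\tau=\operatorname{tr}/\dim W$, so that $\tau(\gamma_\alpha\gamma_\beta)=-\delta_{\alpha\beta}$. A product of one or three of the $\gamma_\alpha$ anticommutes with some $\gamma_\beta$, because $m\geq4$. Hence
\begin{equation}\label{odd}
\tau(\gamma_\alpha)=\tau(\gamma_\alpha\gamma_\beta\gamma_\mu)=0 .
\end{equation}

Let $N_0$ be a flat torus, $E$ a Euclidean space, and $\cA$ a smooth $so(E)$-valued $1$-form on $N_0$, with curvature $F=d\cA+\cA\wedge\cA$. Let $N$ be the product of $N_0$ and the unit sphere of $E\oplus\R$, with the metric
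\[
g_{N_0}+|d\varsigma+\cA\varsigma|^2 ,
\]
where $\varsigma$ is the point of the sphere and $\cA$ acts trivially on $\R$. We identify $N_0$ with $N_0\times\{(0,1)\}$. It is a component of the fixed set of the isometry induced by $-\Id_E$, so it is totally geodesic. Its normal bundle is $E$, with the connection $d+\cA$. For $V,V'\in TN_0$, the Ricci equation shows that $R^N(V,V')$ acts on $E$ as $F(V,V')$. The same isometry shows that $\la R^N(\nu,V')E,E\ra=0$ for $\nu\in E$.

We look for solutions with $\phi$ valued in $N_0$ and $\psi$ valued in $W\otimes E=\operatorname{Hom}(E,W)$. After multiplying $\psi$ by a constant we may take $\la\psi,\xi\ra=\tau(\psi\xi^T)$. With $\D_\alpha\psi=\p_\alpha\psi-\psi\,\cA(\p_\alpha\phi)$, the Dirac-harmonic map equations into $N$ reduce to
\begin{align}
\gamma_\alpha\D_\alpha\psi&=0,\label{D}\\
2\Delta\phi\cdot V+\la\psi,\gamma_\alpha\psi F(V,\p_\alpha\phi)\ra&=0\qquad\text{for all }V\in TN_0 .\label{H}
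\end{align}
This system makes sense for any flat $N_0$. If smooth fields satisfy \eqref{D}, then $[\D_\alpha,\D_\beta]\psi=-\psi F(\p_\alpha\phi,\p_\beta\phi)$ gives
\begin{equation}\label{divS}
\p_\alpha S_{\alpha\beta}=\la\psi,\gamma_\alpha\psi F(\p_\beta\phi,\p_\alpha\phi)\ra .
\end{equation}
In that case, \eqref{H} for $V=\p_\beta\phi$ is the conservation law
\begin{equation}\label{cons}
2\Delta\phi\cdot\p_\beta\phi+\p_\alpha S_{\alpha\beta}=0 .
\end{equation}
When $S$ is symmetric this reads $\dv T=0$.

Put $\gamma_r=\gamma_ax^a/r$, which is orthogonal and satisfies $\gamma_r^2=-1$, and put $\gamma_{ab}=\frac12[\gamma_a,\gamma_b]$. We shall use the two $so(W)$-valued $1$-forms
\[
\Upsilon=-\frac1{n-1}\gamma_{ab}\frac{x^b}r\,dx^a,\qquad\Xi=\gamma_a\,dx^a-n\gamma_m\,dz .
\]
Since $\gamma_a\gamma_{ab}=-(n-1)\gamma_b$, we have $\gamma_\alpha\Upsilon_\alpha=\gamma_r$. Also $\gamma_\alpha\Xi_\alpha=0$. With \eqref{odd}, this gives the identity on which the construction rests. For any functions $u(r)>0$ and $p(r)$,
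\begin{equation}\label{ansatz}
\psi=u\,\Id\quad\text{solves \eqref{D} for the connection}\quad\frac{u'}u\Upsilon+\frac p{u^2}\Xi,
\end{equation}
and its stress is $S=p\diag(1,\dots,1,-n)$. So the spinor can supply an arbitrary transverse pressure $p$, at the price of a stress along the $z$-axis.

Our maps will have the form
\begin{equation}\label{form}
v=\big(v_1(r)x',\ v_2(r)e^{ikz}\big)\in\R^n\times\mathbb C=\R^{n+2},\qquad k\in\mathbb N,
\end{equation}
with $v_1$ and $v_2$ real. For a smooth map of this form, the field $\Delta v\cdot\D v$ is independent of $z$, has no $z$-component, and is radial in $x'$. It is therefore the gradient of a smooth radial function.

\subsection{A single string}

\begin{lemma}\label{string}
There are an $so(W)$-valued $1$-form $\cA_0$ with compact support in $\R^{n+2}\setminus\{0\}$, and a smooth solution $(v,\xi)$ of \eqref{D} and \eqref{H} on $\R^n\times\T$, with target $\R^{n+2}$, $E=W$ and $\cA=\cA_0$, which have the following properties. The map $v$ has the form \eqref{form} with $k=1$ and $v_2(0)>0$. The tensor $S$ is diagonal. For $r\geq1$, the map $v$ is harmonic, $v_1=r^{-n}$, the function $v_2$ decays exponentially with all its derivatives, and $\xi=r^{1-n}\gamma_r$.
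\end{lemma}

\pf{Lemma \ref{string}}
Choose smooth positive radial functions $v_1$ and $v_2$ on $\R^n$, with $v_2'<0$ for $r>0$. For $r\geq1$ let $v_1=r^{-n}$, and let $v_2$ be the positive decaying radial solution of $\Delta v_2=v_2$. Then $v$ is harmonic for $r\geq1$. It is a proper embedding into $\R^{n+2}\setminus\{0\}$: its last component determines $r$ and $z$, and the first then determines $x'$.

Define $p$ by $\D p=-2\Delta v\cdot\D v$ and $p=0$ for $r\geq1$. Choose a smooth $u(r)>0$ that is constant near $r=0$ and equals $r^{1-n}$ for $r\geq1$. Then the spinor and the connection $A$ in \eqref{ansatz} satisfy \eqref{D} and \eqref{cons}. For $r\geq1$ we have
\[
A=\gamma_{ab}\frac{x^b}{r^2}\,dx^a=(d\gamma_r)\gamma_r .
\]
Choose a smooth map $\mathbf e:\R^n\to S^n\subset\R^m$ that equals $(x'/r,0)$ for $r\geq1$; this is possible because the equator is contractible in $S^n$. Change gauge by the orthogonal matrix $O=\mathbf e^\alpha\gamma_\alpha$, setting
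\[
\xi=uO,\qquad\tilde A=O^{-1}AO+O^{-1}dO .
\]
Equation \eqref{D} and the tensor $S$ are unchanged. For $r\geq1$ we now have $\xi=r^{1-n}\gamma_r$ and $\tilde A=0$.

It remains to extend $\tilde A$ off the image of $v$ in such a way that the normal part of \eqref{H} holds. The skew matrix $J=\xi^T\gamma_m\xi$ satisfies $\la\xi,\gamma_m\xi J\ra=\tau(J^2)=-u^4$. On a thin tubular neighbourhood of $v(\{r<2\})$, let $\pi$ be the nearest point projection followed by $v^{-1}$. For $w$ in this neighbourhood define
\[
\cA_0=\pi^*\tilde A+2\big((w-v(\pi w))\cdot\Delta v(\pi w)\big)\,(u^{-4}J)(\pi w)\ \pi^*dz .
\]
This form vanishes over $\{r\geq1\}$. We may therefore cut it off in the normal directions and obtain a form with compact support in $\R^{n+2}\setminus\{0\}$ that satisfies $v^*\cA_0=\tilde A$.

Let $V$ be normal to the image of $v$. Then $d\pi(V)=0$ and $\cA_0(V)=0$, so
\[
F(V,\p_\alpha v)=2(V\cdot\Delta v)u^{-4}J\,\delta_{\alpha m}.
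\]
Hence $\la\xi,\gamma_\alpha\xi F(V,\p_\alpha v)\ra=-2V\cdot\Delta v$, which is \eqref{H}. For tangent $V$, equation \eqref{H} is \eqref{cons}.\epf

For $k\in\mathbb N$, the pair $v^k(x)=v(kx)$, $\xi^k(x)=k^{1/2}\xi(kx)$ solves the same system with the same form $\cA_0$.

\subsection{Confining a string to a tube}

From now on $N_0=\T^m\times T'$, with coordinates $(y,w)$. Here $T'$ is a flat $(n+2)$-torus, so large that it contains a ball about $0$ enclosing the image of $v$ and the support of $\cA_0$. We take $E=W\oplus W\oplus W$ and write $\psi=(\psi_1,\psi_2,\psi_3)$. The form $\cA_0$ is pulled back from $T'$ and acts on the first summand. The \emph{background} is the solution
\[
\phi(x)=(x,0),\qquad\psi=(0,\Id,\Id).
\]
Fix $0<\delta<1$ and a cut-off function $\zeta(r)$ that equals $1$ near $[0,\frac\delta2]$, vanishes near $[\delta,\infty)$, and satisfies $0\leq\zeta\leq1$ and $|\zeta'|\leq C/\delta$.

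\begin{lemma}\label{tube}
For large $k$ there are smooth $so(E)$-valued $1$-forms $B^k$ on $N_0$, supported in $\{|y'|<\delta\}$ and tending to $0$ in $C^\infty$ as $k\to\infty$, such that
\[
\phi=(x,\zeta v^k),\qquad\psi=(\zeta\xi^k,\Id,\Id)
\]
solves \eqref{D} and \eqref{H} for $\cA=\cA_0+B^k$. The tensor $S$ is diagonal and is supported in $\{r<\delta\}$.
\end{lemma}

\pf{Lemma \ref{tube}}
We regard functions and forms on $\T^m$ as objects on $N_0$ through the coordinate $y$. We call the vectors tangent to $T'$ vertical. Let $\mathcal C=\{\frac\delta2\leq r\leq\delta\}$. For large $k$, on $\mathcal C$ the map $v^k$ is harmonic and $\xi^k=u_k\gamma_r$, where $u_k=k^{3/2-n}r^{1-n}$. Both $v^k$ and $u_k$ tend to $0$ in $C^\infty(\mathcal C)$. In particular $\cA_0$ vanishes near $\phi(\mathcal C)$. We take $B^k=B'\oplus B''$, where $B'$ acts on the first two summands of $E$ and $B''$ on the third.

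\emph{The error in the Dirac equation.} Put
\[
B'=\zeta'u_k\begin{pmatrix}0&\gamma_r\,dr\\ \gamma_r\,dr&\zeta u_k\Upsilon\end{pmatrix}.
\]
This form is skew and supported in $\mathcal C$. There $(\psi_1,\psi_2)=(\zeta u_k\gamma_r,\Id)$, and
\[
(\psi_1,\psi_2)B'=\zeta'u_k\big(\gamma_r\,dr,\ \zeta u_k(\Upsilon-dr)\big).
\]
Contracting with $\gamma_\alpha$ gives $(-\zeta'u_k,0)$, which equals $\Par(\psi_1,\psi_2)$. So \eqref{D} holds for these two summands. On $\mathcal C$ their contribution to $S$ is a sum of traces of products of one or three of the $\gamma_\alpha$, and it vanishes by \eqref{odd}. They also contribute nothing to \eqref{H} on $\mathcal C$ for vertical $V$, because $B'$ is pulled back from $\T^m$.

\emph{The error in the map equation.} Let $f_k=1_{\mathcal C}\Delta(\zeta v^k)$, which is smooth. Since $\zeta v^k$ has the form \eqref{form}, there is a radial function $p_k$ with
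\[
\D p_k=-2f_k\cdot\D(\zeta v^k),\qquad p_k=0\ \text{ for }r\geq\delta .
\]
It is constant for $r\leq\frac\delta2$. Both $f_k$ and $p_k$ tend to $0$ in $C^\infty$. Let $\vartheta(w)$ be a fixed cut-off function equal to $1$ near $w=0$, and put
\[
B''=p_k(y)\,\Xi+2\vartheta(w)\,f_k(y)\cdot\big(w-\zeta v^k(y)\big)\,\gamma_m\,dy^m .
\]
Then $\phi^*B''=p_k\Xi$. By \eqref{ansatz} with $u=1$, the spinor $\psi_3=\Id$ solves \eqref{D} and contributes $p_k\diag(1,\dots,1,-n)$ to $S$. For vertical $V$, the curvature of $B''$ on the pair $(V,\p_\alpha\phi)$ is $2(f_k\cdot V)\gamma_m\delta_{\alpha m}$. So $\psi_3$ contributes $-2f_k\cdot V$ to \eqref{H}.

It follows that \eqref{H} holds for vertical $V$, and that \eqref{cons} holds. On $\{r\leq\frac\delta2\}$ both statements come from Lemma \ref{string}. On $\mathcal C$ they come from the choice of $f_k$ and $p_k$. Elsewhere the fields coincide with the background. Since the vertical vectors and the $\p_\beta\phi$ together span $TN_0$, we have \eqref{H} for all $V$.\epf

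\subsection{The proof of Theorem \ref{example}}

\emph{The construction.}
Since $Z$ is nowhere dense, there are distinct points $x_j'$ in the interior of $Q$ and outside $Z$ whose set of accumulation points is $Z$. Choose $\delta_j\to0$ so that the closed balls $\overline B_{\delta_j}(x_j')$ are disjoint and avoid $Z\cup\p Q$. Apply Lemma \ref{tube} in each tube $U_j=B_{\delta_j}(x_j')\times\T$, with $k=k_j$. Write $(v_{(j)},\xi_{(j)})$ for the resulting pair $(\zeta v^k,\zeta\xi^k)$, and $B_{(j)}$ for the resulting form. Choose the $k_j$ so large that
\[
k_{j+1}\geq2k_j,\qquad k_j\delta_j\geq2,\qquad\|B_{(j)}\|_{C^j}\leq2^{-j}.
\]
Then $\cA=\cA_0+\sum_jB_{(j)}$ is smooth, and it defines a smooth closed Riemannian manifold $N$. Put
\[
\phi=\Big(x,\ \sum_jv_{(j)}\Big),\qquad\psi=\Big(\sum_j\xi_{(j)},\ \Id,\ \Id\Big).
\]

\emph{Integrability.}
Let $h_j=1_{U_j}(1+k_j|x'-x_j'|)^{-n}$. By Lemma \ref{string},
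\[
|\D v_{(j)}|+|\xi_{(j)}|^2\leq Ck_jh_j,\qquad|\D\xi_{(j)}|\leq Ck_j^{3/2}h_j .
\]
For $t>1$ we have $\int h_j^t\leq Ck_j^{-n}$. Hence $\sum v_{(j)}$ converges in $W^{1,t}$ for $t<n$. Likewise $\sum\xi_{(j)}$ converges in $L^q$ for $q<2n$, and in $W^{1,p}$ for $p<\frac{2n}3$. Passing to the components of $\psi$ in $\R^K$ adds a term $O(|\D\phi||\psi|)$ to its derivative, and this term also lies in $L^p$ for $p<\frac{2n}3$. Because $n\geq3$, these ranges include $t=2$, $q=4$ and $p=\frac43$. Moreover, for $1<t<n$ and any ball of radius $\varrho\leq1$,
\[
\varrho^{t-m}\int_{B_\varrho}(k_jh_j)^t\leq C\min\big\{(k_j\varrho)^t,\ (k_j\varrho)^{t-n}\big\}.
\]
The sum over $j$ is bounded uniformly in $\varrho$, since $k_{j+1}\geq2k_j$. Thus $|\D\phi|+|\psi|^2\in M^{t,m-t}$, and (ii) follows.

\emph{The boundary conditions.}
Suppose that $Q=[0,\pi]\times\T^{m-2}$. For $c\in\{0,\pi\}$, let $E_c\subset E$ be the $+1$ eigenspace of $\cI\oplus\cI\oplus\cI$, where $\cI$ is the involution on the boundary component $\{x^1=c\}$. Both spaces have dimension $\frac12\dim E$. Define
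\[
\cS=\bigcup_{c\in\{0,\pi\}}\{(y,w)\in N_0:\ y^1=c\}\times\{\varsigma\in E_c\oplus\R:\ |\varsigma|=1\}.
\]
The partial sums of our series agree with the background near $\p M$, so $(\phi,\psi)$ has the same trace as the background. At points of $\phi(\p M)$ the form $\cA$ vanishes to infinite order, so $N$ is a Riemannian product there to infinite order. At these points the second fundamental form of $\cS$ therefore vanishes, and $R$ acts on $E$ as $\cI\oplus\cI\oplus\cI$. Hence $\mathcal P=0$ and $(\cI\otimes R)\psi=(0,\cI^2,\cI^2)=\psi$. So \eqref{bc} holds.

\emph{The equations.}
In $U_j$ the pair $(\phi,\psi)$ is the smooth solution of Lemma \ref{tube}. Almost everywhere outside the tubes, it agrees with the background together with its first derivatives, and $\cA$ and $F$ vanish at $\phi(x)$. Hence \eqref{D} holds almost everywhere.

By the description of $R^N$ above, only the $TN_0$-part of a variation field $V$ contributes to \eqref{EL}. Let $V^y$ and $V^w$ be its two components. By \eqref{H}, the curvature term in \eqref{EL} equals
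\[
\sum_j\int\Delta v_{(j)}\cdot V^w=-\sum_j\int\D v_{(j)}\cdot\D V^w .
\]
The first series converges because $|\psi|^2|\D\phi|\in L^1$, and the second converges because $\D\phi\in L^2$. What remains of the left side of \eqref{EL} is $\int_M\dv V^y$. This vanishes, since $V^y$ is tangent to $\p M$. So \eqref{EL} holds.

Similarly $T=(2-m)\Id+\sum_jT_{(j)}$, with convergence in $L^1$. Each $T_{(j)}$ is smooth, has compact support in $U_j$, and is divergence free by \eqref{cons}. Hence $\int_M\la T,\D X\ra=(2-m)\int_M\dv X=0$ for every $X$ tangent to $\p M$. So $(\phi,\psi)$ is stationary.

\emph{The singular set.}
Off $Z\times\T$ the sums are locally finite, so $(\phi,\psi)$ is smooth there. Every neighbourhood of a point of $Z\times\T$ contains a full cross-section of some tube $U_j$. It therefore contains an open set on which the $w$-component of $\phi$ has length at least $\frac12v_2(0)$, and another on which that component vanishes. This proves (i).\epf

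\appendix

\section{Morrey spaces and Riesz potentials}\label{appA}

For $U$ a subset of $\R^m$ or of $M$, we set
\[
\|f\|_{M^{p,\beta}(U)}^p=\sup_{x,\,r}\ r^{-\beta}\int_{B_r(x)\cap U}|f|^p .
\]
We write $I_1f=|x|^{1-m}*f$. The following is the dual form of the case $p=\frac43$ of the inequality $\|\Gamma I_1f\|_p\leq C\|\Gamma\|_{M^{2,m-2}}\|f\|_p$, which holds for $1<p<2$ and is of Fefferman-Phong type.

\begin{thm}[\cite{CF,Ol}]\label{olsen}
On $\R^m$, $m\geq2$, we have $\|I_1(\Gamma f)\|_{L^4}\leq C\|\Gamma\|_{M^{2,m-2}}\|f\|_{L^4}$.
\end{thm}

\begin{lemma}[\cite{Ad}]\label{adams}
Let $0<\eta\leq m-1$. If $f$ has compact support and $\int_{B_r(y)}|f|\leq Cr^{m-1-\eta}$ for all balls, then $I_1|f|\in L^p_{loc}$ for all $p<1+\frac1\eta$.
\end{lemma}

Indeed $I_1|f|\leq C(r\mathcal Mf+r^{-\eta})$ for every $r$, where $\mathcal M$ is the maximal function. Hence $I_1|f|\leq C(\mathcal Mf)^{\eta/(1+\eta)}$, and $\mathcal Mf$ lies in weak $L^1$.

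\section{Gauges, compensation and boundary estimates}

\begin{thm}[\cite{He,Sk}]\label{gauge}
For every $\Omega\in L^2(B_1,so(K)\otimes\R^m)$ there is $P\in W^{1,2}(B_1,SO(K))$ such that $\Omega_P=P^{-1}\D P+P^{-1}\Omega P$ is divergence free and $\|\D P\|_2+\|\Omega_P\|_2\leq3\|\Omega\|_2$.
\end{thm}

The next result is the local form of the div-curl lemma combined with Hardy-BMO duality.

\begin{thm}[\cite{CLMS}; see also \cite{Ev,Be}]\label{divcurl}
Let $Y\in L^2(B_1,\R^m)$ be divergence free, let $u\in W^{1,2}\cap BMO(B_1)$, and let $v\in W^{1,2}\cap L^\infty$ be supported in $B_{1/2}$. Then
\[
\Big|\int(Y\cdot\D u)\,v\Big|\leq C\|Y\|_2\|\D v\|_2[u]_{BMO(B_1)} .
\]
\end{thm}

\begin{thm}[\cite{ADN}]\label{adn}
Let $g$ be a smooth metric on $B_1^+$, let $1<p<\infty$ and let $k\geq0$.
\begin{itemize}
\item[(a)] Suppose that $u\in W^{1,p}$ weakly solves $\Delta_gu=f\in W^{k,p}$, with either $u=0$ on $I$ or $\p_{\vec n}u$ equal to the trace of a $W^{k+1,p}$ function. Then $u\in W^{k+2,p}(B_{1/2}^+)$.
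\item[(b)] Suppose that $\psi\in W^{1,p}$, that $\Par_g\psi\in W^{k,p}$, and that $\cI\psi=\pm\psi$ on $I$. Then $\psi\in W^{k+1,p}(B^+_{1/2})$.
\end{itemize}
\end{thm}

Part (b) also follows directly from the reflection in Lemma \ref{spinlemma}. One takes tangential difference quotients and recovers the normal derivatives from the equation.

\begin{thebibliography}{CJWZ}\small

\bibitem[Ad]{Ad} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. 42 (1975).

\bibitem[ADN]{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, II}, Comm. Pure Appl. Math. 12 (1959) and 17 (1964).

\bibitem[Be]{Be} F. Bethuel, \emph{On the singular set of stationary harmonic maps}, Manuscripta Math. 78 (1993).

\bibitem[CJLW]{CJLW} Q. Chen, J. Jost, J. Li and G. Wang, \emph{Dirac-harmonic maps}, Math. Z. 254 (2006).

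\bibitem[CJWZ]{CJWZ} Q. Chen, J. Jost, G. Wang and M. Zhu, \emph{The boundary value problem for Dirac-harmonic maps}, J. Eur. Math. Soc. 15 (2013).

\bibitem[CF]{CF} F. Chiarenza and M. Frasca, \emph{A remark on a paper by C. Fefferman}, Proc. Amer. Math. Soc. 108 (1990).

\bibitem[CLMS]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993).

\bibitem[Ev]{Ev} L. C. Evans, \emph{Partial regularity for stationary harmonic maps into spheres}, Arch. Rational Mech. Anal. 116 (1991).

\bibitem[He]{He} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem[JLY]{JLY} W. Jiang, C. Li and W. Yu, \emph{Prescribed singular sets for stationary harmonic maps}, arXiv:2609.21443.

\bibitem[JWZ]{JWZ} J. Jost, R. Wu and M. Zhu, \emph{Partial regularity for a nonlinear sigma model with gravitino in higher dimensions}, arXiv:1709.04525.

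\bibitem[JZ]{JZ} J. Jost and J. Zhu, \emph{Boundary partial regularity for a class of Dirac-harmonic maps}, arXiv:2501.17498.

\bibitem[LY]{LY} M. Loss and H.-T. Yau, \emph{Stability of Coulomb systems with magnetic fields III. Zero energy bound states of the Pauli operator}, Comm. Math. Phys. 104 (1986).

\bibitem[Ol]{Ol} P. A. Olsen, \emph{Fractional integration, Morrey spaces and a Schr\"odinger equation}, Comm. Partial Differential Equations 20 (1995).

\bibitem[Ri]{Ri} T. Rivi\`ere, \emph{Everywhere discontinuous harmonic maps into spheres}, Acta Math. 175 (1995).

\bibitem[RS]{RS} T. Rivi\`ere and M. Struwe, \emph{Partial regularity for harmonic maps and related problems}, Comm. Pure Appl. Math. 61 (2008).

\bibitem[Sc]{Sc} C. Scheven, \emph{Partial regularity for stationary harmonic maps at a free boundary}, Math. Z. 253 (2006).

\bibitem[Sk]{Sk} A. Schikorra, \emph{A remark on gauge transformations and the moving frame method}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).

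\bibitem[SZ]{SZ} B. Sharp and M. Zhu, \emph{Regularity at the free boundary for Dirac-harmonic maps from surfaces}, Calc. Var. Partial Differential Equations 55 (2016). Numbering refers to arXiv:1306.4260.

\bibitem[Si]{Si} L. Simon, \emph{Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$}, Ann. of Math. 197 (2023).

\bibitem[WX]{WX} C. Wang and D. Xu, \emph{Regularity of Dirac-harmonic maps}, Int. Math. Res. Not. (2009), arXiv:0810.1958.

\end{thebibliography}

\end{document}
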